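\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spin Direction of Solitary Waves in a Uniform Magnetic Field\\ Is Quantized Only for Two Real Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear Klein-Gordon equations for $\RR^N$-valued fields have localized standing waves that carry spin. Hoq showed that in a uniform magnetic field this spin lies along the field, provided the wave has a separated form and terms quadratic in the field are dropped. We remove both restrictions and find that the answer depends on $N$. For $N=2$ the spin of every stationary solitary wave lies along the field, for any nonlinearity and any nonzero field. For every even $N\ge4$, every nonzero field, and every nonlinearity that is cubic and focusing at small amplitude, each sufficiently small vector is the spin of a stationary solitary wave. All directions also occur in Hoq's truncated equation, for a range of power nonlinearities.
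\end{abstract}

\maketitle

\section{Introduction}

Localized standing waves with intrinsic angular momentum, or spin, occur in many nonlinear wave equations \cite{EL,IW,VW}. Hoq \cite{Hoq} asked where the spin of a stationary wave can point in a uniform magnetic field. For one family of waves he proved that only the two directions along the field occur. We know of no later result on this question. Here we study it without restricting the form of the wave.

The field $u:\RR^{3+1}\to\RR^N$, with $N$ even, obeys in the absence of a magnetic field the equation
\[
u_{tt}-\Delta u=\vec g(u),\qquad \vec g(u)=g(|u|)\,u/|u|,
\]
where $g:[0,\infty)\to\RR$ is continuous and $g(0)=0$. Rotational invariance gives the spin functional
\[
\vec S[u]=\int_{\RR^3}u_t\cdot(\vec X\times\nabla u)\,d^3\vec X .
\]

Let $\sigma$ be a real skew-symmetric matrix with $\sigma^2=-I$, and let $(\varrho,\varphi,z)$ be cylindrical coordinates. A field of strength $B$ along the $z$-axis is introduced by replacing $\nabla$ with $D=\nabla-\sigma\vec A$, where $\vec A=\frac B2(-y,x,0)$. This gives the \emph{full equation}
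\begin{equation}\label{F}
u_{tt}-\Delta u+B\sigma\partial_\varphi u+\tfrac{B^2}{4}\varrho^2u=\vec g(u),
\end{equation}
and the gauge-invariant spin
\[
\vec S^A[u]=\int_{\RR^3}u_t\cdot(\vec X\times Du)\,d^3\vec X .
\]
Hoq uses $\vec S$ together with the \emph{truncated equation}
\begin{equation}\label{T}
u_{tt}-\Delta u+B\sigma\partial_\varphi u=\vec g(u),
\end{equation}
written with the opposite sign convention for $B$.

By a \emph{stationary solitary wave} we mean a solution $u=e^{t\Omega}v(\vec X)$ such that $\Omega$ is skew-symmetric and commutes with $\sigma$, $v\in C^1\cap H^2_{\rm loc}$, and $\nabla v$ and $(1+|\vec X|)v$ lie in $L^2$. Both spins are then finite and constant in time. Following \cite{IW}, Hoq assumes in addition that $v=\hat\Psi(\hat X)w(|\vec X|)$, with $\hat\Psi$ a unit-vector-valued spherical harmonic. For such solutions of (\ref{T}) he shows that $S_x=S_y=0$, and he gives an example with $N=4$ and $S_z\ne0$.

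Our results are as follows.

\medskip
\noindent{\bf Theorem 1.} {\it Let $B\neq0$, and let $u=e^{t\Omega}v$ be a stationary solitary wave of (\ref{F}) or (\ref{T}). Suppose that $\Omega$ is a multiple of $\sigma$, which is always the case when $N=2$, or that $|v|$ is radial. Then $S^A_x[u]=S^A_y[u]=0$ for equation (\ref{F}), and $S_x[u]=S_y[u]=0$ for equation (\ref{T}).}

\medskip
\noindent{\bf Theorem 2.} {\it Let $N\ge4$ and $B\ne0$. Suppose that $g(s)=-\mu s+\kappa s^3+o(s^3)$ as $s\to0$, with $\mu\ge0$ and $\kappa>0$. Then there is $s_0>0$ such that every $\vec s\in\RR^3$ with $0<|\vec s|<s_0$ equals $\vec S^A[u]$ for some stationary solitary wave $u$ of (\ref{F}). Moreover, every direction is the direction of $\vec S[u]$ for some stationary solitary wave of (\ref{F}).}

\medskip
\noindent{\bf Theorem 3.} {\it Let $N\ge4$ and $g(s)=-\mu s+s^{p-1}$, with $\mu>0$ and $2<p<14/5$. There is $B_0>0$ such that, for $0<|B|<B_0$, every direction is the direction of $\vec S[u]$ for some stationary solitary wave $u$ of (\ref{T}).}

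\medskip
The proofs are in Section II. Theorem 1 contains Hoq's alignment theorem, whose waves have radial modulus, and extends alignment to all waves with $N=2$. Theorems 2 and 3 show that no such extension holds for any larger $N$, in either model. The reason is that the field exerts its torque on the magnetic moment, and for $N\ge4$ the spin need not be proportional to that moment.

Several ideas are borrowed. Theorem 1 uses a multiplier identity of Pohozaev--Noether type. Steering the spin by an internal rotation is familiar from the Skyrme model \cite{ANW}. Theorem 2 uses a reduction to the lowest Landau level, whose time-dependent form is studied in \cite{FMS}. Two-pulse states with one odd and one even component are known for coupled Schr\"odinger equations \cite{HSS,Yang}. We need sign information about them and so construct ours directly. The profiles in Theorem 3 consist of a vortex ring and a dipole, like self-gravitating configurations computed in \cite{SG}. We obtain them by optimizing eigenvalues over potentials, as in \cite{FGL}.

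All fields here are classical, and we make no claim about stability. The waves of Theorems 2 and 3 have transverse size of order $|B|^{-1/2}$. On that scale the two equations differ, so the two theorems need separate proofs.

\section{Proofs Of Theorems 1, 2 And 3}

Replacing $(B,\sigma)$ by $(-B,-\sigma)$ changes neither the equations nor the spins, so we take $B>0$. We identify $\RR^N$ with $\CC^{N/2}$ so that $\sigma=i$. Write $(R_1,R_2,R_3)=\vec X\times\nabla$ and $\vec L=-i\vec X\times\nabla$. With $\vartheta$ the polar angle,
\[
L_\pm=L_x\pm iL_y=e^{\pm i\varphi}(\pm\partial_\vartheta+i\cot\vartheta\,\partial_\varphi).
\]
An unmarked norm is the $L^2$ norm.

\bigskip
\noindent Proof of {\bf Theorem 1}: For (\ref{F}) the profile satisfies
\begin{equation}\label{prof}
\Omega^2v-\Delta v+B\sigma R_3v+\tfrac{B^2}{4}\varrho^2v=\vec g(v).
\end{equation}
The matrix $K=\sigma\Omega$ is symmetric, commutes with $\sigma$ and $\Omega$, and satisfies $K\sigma=-\Omega$. Let $\eta=\eta_0(|\vec X|/R)$, where $\eta_0$ is a smooth cutoff equal to $1$ on $[0,1]$. We multiply (\ref{prof}) by $\eta KR_1v$ and integrate. Since $R_j\eta=0$, any term of the form $\eta R_j(\cdot)$ integrates to zero.

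The first term is $\frac12\eta R_1(v\cdot K\Omega^2v)$ and drops out. After an integration by parts, the Laplacian gives $\frac12\eta R_1(\nabla v\cdot K\nabla v)$ and a term containing $\nabla\eta$. The latter contributes $O(\int_{|\vec X|>R}|\nabla v|^2)$.

The right side also drops out. If $\Omega=\omega\sigma$, then $K=-\omega I$ and $\vec g(v)\cdot KR_1v=-\omega R_1G(|v|)$, where $G'=g$. If $|v|$ is radial, then on each sphere about the origin $\vec g(v)\cdot KR_1v$ is a constant multiple of $R_1(v\cdot Kv)$.

For the third term we integrate by parts once in $R_3$ and once in $R_1$, and average the two results. Since $\Omega$ is skew and $[R_1,R_3]=R_2$,
\[
\int\eta\,\sigma R_3v\cdot KR_1v=-\int\eta\,\Omega R_3v\cdot R_1v=-\frac12\int\eta\,\Omega v\cdot R_2v .
\]
Since $R_1\varrho^2=-2yz$, the fourth term gives
\[
\int\eta\varrho^2v\cdot KR_1v=-\int\eta\,yz\,\Omega v\cdot\sigma v .
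\]
Letting $R\to\infty$ we obtain
\[
0=-\frac B2\int\Omega v\cdot\Bigl(R_2v+\frac B2yz\,\sigma v\Bigr)=-\frac B2S^A_y[u].
\]
For (\ref{T}) the fourth term is absent, and the result is $S_y[u]=0$. A rotation about the $z$-axis gives the $x$ component. \hfill$\square$

\bigskip
For Theorems 2 and 3 it suffices to take $N=4$, since further components may be set to zero. We use profiles
\begin{equation}\label{two}
v=\bigl(f_1(\varrho,z)e^{im\varphi},\ f_2(\varrho,z)e^{i(m+1)\varphi}\bigr),\qquad f_1,f_2\ \text{real},\quad m\in\mathbb Z.
\end{equation}

\medskip
\noindent{\bf Lemma 1.} {\it Suppose that $e^{i\omega t}v$, with $v$ as in (\ref{two}), is a stationary solitary wave of (\ref{F}) or (\ref{T}). For a unit vector $\vec n$ put
\[
\Omega=i\omega T,\qquad T=\begin{pmatrix}n_3&n_1-in_2\\ n_1+in_2&-n_3\end{pmatrix}.
\]
Then $u=e^{t\Omega}v$ is a stationary solitary wave of the same equation, and
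\[
\vec S[u]=\omega(\alpha n_1,\alpha n_2,\beta n_3),\qquad \vec S^A[u]=\omega(\alpha^A n_1,\alpha^A n_2,\beta^A n_3),
\]
where, with all integrals over $\RR^3$,
\begin{align*}
\alpha&=\int f_2(\partial_\vartheta f_1-m\cot\vartheta\,f_1),& \alpha^A&=\alpha+\frac B2\int\varrho zf_1f_2,\\
\beta&=\int\bigl(mf_1^2-(m+1)f_2^2\bigr),& \beta^A&=\beta-\frac B2\int\varrho^2(f_1^2-f_2^2).
\end{align*}
For equation (\ref{F}) we also have
\begin{equation}\label{alphaA}
\alpha^A=\int\varrho\,(f_1\partial_zf_2-f_2\partial_zf_1).
\end{equation}}

\noindent Proof: The matrix $T$ is Hermitian and $T^2=I$. Hence $\Omega$ is skew, commutes with $\sigma$, and satisfies $\Omega^2=-\omega^2I$. The profile equation is therefore unchanged.

We have $\vec S=\omega\re\sum_{j,k}T_{jk}\int\bar v_j\vec Lv_k$. Integration in $\varphi$ shows that the diagonal integrals are $(0,0,m\|f_1\|^2)$ and $(0,0,(m+1)\|f_2\|^2)$. It also gives $\int\bar v_2\vec Lv_1=\frac\alpha2(1,-i,0)$, and the remaining integral is the conjugate of this one. This proves the formula for $\vec S$. The formula for $\vec S^A$ follows from
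\[
\vec S-\vec S^A=\frac B2\int(\Omega v\cdot\sigma v)\,(-xz,-yz,\varrho^2)
\]
and
\[
\Omega v\cdot\sigma v=\omega\bigl[n_3(f_1^2-f_2^2)+2f_1f_2(n_1\cos\varphi+n_2\sin\varphi)\bigr].
\]

For (\ref{F}), the momentum density $\vec J=\Omega v\cdot Dv$ satisfies
\[
\nabla\cdot\vec J=\Omega v\cdot(\Omega^2v-\vec g(v))=0,
\]
and $|\vec X||\vec J|$ is integrable. Testing against $\eta yz$ and letting $R\to\infty$ gives $\int(yJ_z+zJ_y)=0$. Thus $S^A_x=2\int yJ_z$. For $\vec n=(1,0,0)$ we have $J_z=\omega\sin\varphi\,(f_1\partial_zf_2-f_2\partial_zf_1)$, and (\ref{alphaA}) follows. \hfill$\square$

\medskip
Consequently, if $\omega\alpha\beta\ne0$, a single profile yields every direction of $\vec S$.

\bigskip
\noindent Proof of {\bf Theorem 2}:

\medskip
\noindent{\it Step 1: The limit equation.} Fix an integer $m\ge0$, to be chosen large. Let $\mathcal H\subset L^2(\RR^2;\CC^2)$ be the real Hilbert space of pairs $(f_1(\varrho)e^{im\varphi},f_2(\varrho)e^{i(m+1)\varphi})$ with $f_1,f_2$ real. On $\mathcal H$ the Landau operator $H=-D_x^2-D_y^2-B$ has eigenvalues $2Bj$, $j\ge0$, each of multiplicity two. Denote the eigenprojections by $\Pi_j$.

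The kernel of $H$ is spanned by $(\phi_m,0)$ and $(0,\phi_{m+1})$, where
\[
\phi_k=|\phi_k|e^{ik\varphi},\qquad |\phi_k|^2=\frac{B}{2\pi k!}\Bigl(\frac{B\varrho^2}2\Bigr)^ke^{-B\varrho^2/2}.
\]
Direct integration gives
\[
\frac B2\int\varrho^2|\phi_k|^2=k+1,\qquad \int|\phi_j\phi_k|^2=\frac B{2\pi}\binom{j+k}{j}2^{-j-k-1}.
\]
In particular, with $\delta=1/(2m+1)$,
\[
\int|\phi_m\phi_{m+1}|^2=\int|\phi_{m+1}|^4=:I_0,\qquad \int|\phi_m|^4=(1+\delta)I_0 .
\]

Put $\omega^2=\mu+B-\eps^2$, $Z=\eps z$ and $v=\eps(\kappa I_0)^{-1/2}U(x,y,Z)$. Equation (\ref{prof}) with $\Omega^2=-\omega^2I$ becomes
\begin{equation}\label{scaled}
(-\partial_Z^2+1+\eps^{-2}H)U=F_\eps(U).
\end{equation}
Here $F_\eps(U)$ is $F_0(U)=I_0^{-1}|U|^2U$ multiplied by a continuous real function of $\eps|U|$ that equals $1$ at $0$.

For $\psi=b+ia\in\CC$ write $\iota\psi=(a\phi_m,b\phi_{m+1})$. The integrals above give
\[
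\Pi_0F_0(\iota\psi)=\iota\mathcal N(\psi),\qquad \mathcal N(\psi)=|\psi|^2\psi+i\delta a^3 .
\]
We are thus led to the equation
\begin{equation}\label{ode}
\psi''=\psi-\mathcal N(\psi)-h,
\end{equation}
in which $h$ will collect the error terms.

Given $c\in\CC$ and $h=O(e^{-2Z})$, the solution asymptotic to $ce^{-Z}$ is obtained for large $Z$ by contraction from
\[
\psi(Z)=ce^{-Z}-\int_Z^\infty\sinh(s-Z)\,(\mathcal N(\psi)+h)(s)\,ds,
\]
and is then continued to the left. When $h=0$ it satisfies
\begin{equation}\label{energy}
|\psi'|^2=|\psi|^2-\tfrac12(|\psi|^4+\delta a^4),
\end{equation}
so it is global. On any fixed right half-line, and for $\sup e^{2Z}|h|$ small, it depends on $(c,\delta,h)$ in a locally Lipschitz way in the norm $\sup e^Z(|\psi|+|\psi'|)$.

\medskip
\noindent{\it Step 2: A shooting argument.} We want $a$ odd and $b$ even. Define
\[
\Gamma(\psi)=\bigl(a(0),\ \re(\bar\psi\psi')(0)\bigr).
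\]
If $b(0)>0$, then $\Gamma(\psi)=0$ is equivalent to $a(0)=b'(0)=0$.

\medskip
\noindent{\bf Lemma 2.} {\it For $m$ large there are a closed rectangle $\mathcal R\subset\RR^2$ and a continuous map $c:\mathcal R\to\CC$ such that the solutions $\psi_\xi\sim c(\xi)e^{-Z}$ of (\ref{ode}) with $h=0$ have the following properties.

(i) $b(0)>0$. For $j=1,2$, $\Gamma_j(\psi_\xi)$ is negative on the side of $\mathcal R$ where $\xi_j$ is least, and positive on the opposite side.

(ii) If $\Gamma(\psi_\xi)=0$, then the integrals over $(0,\infty)$ of
\[
ba'-ab',\qquad Zab,\qquad a^2-b^2,\qquad ma^2-(m+1)b^2
\]
are all positive.}

\medskip
\noindent Proof: Constants in this proof do not depend on $\delta$. For $\theta\in[\pi/6,\pi/3]$ let $\psi(s)=re^{i\chi}$ be the solution asymptotic to $2\sqrt2e^{i\theta}e^{-s}$. Put $W=ba'-ab'=r^2\chi'$. From (\ref{ode}) and (\ref{energy}),
\[
W'=-\delta a^3b,\qquad (r^2)''=4r^2-3(r^4+\delta a^4),\qquad |r'|\le r,\qquad |W|\le r^2 .
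\]
In particular $(r^2)''\ge2r^2$ wherever $r\le1/2$.

On $[-2,\infty)$, $\psi$ is within $O(\delta)$ of $\sqrt2e^{i\theta}\sech s$ in the weighted norm above. For small $\delta$ it follows that $a,b,W>0$ there. At $s=-2$ we have $1/3<r<1/2$, $r'>0$ and $\chi=\theta+O(\delta)$. Also $W(-2)=\delta\int_{-2}^\infty a^3b$, and
\[
\int_0^\infty4\sech^4s\,ds\cdot\sin^3\theta\cos\theta\ge\frac{\sqrt3}6>\frac14 .
\]
Hence $\delta/4\le W(-2)\le C\delta$.

Let $(s_*,-2]$ be the maximal interval on which $(r^2)'>0$. On it $r<1/2$, so
\[
\int_{s_*}^{-2}r^2\le\tfrac12(r^2)'(-2)\le\tfrac14,\qquad |W-W(-2)|\le\frac\delta{16}.
\]
Thus $\delta/8\le W\le C\delta$ and $r^2\ge\delta/8$ on this interval. It follows that $s_*$ is finite and is a simple zero of $(r^2)'$. In particular $s_*$ is continuous in $\theta$.

At $s_*$, equation (\ref{energy}) gives $1-r^2\le W^2/r^4\le1$. Therefore $r(s_*)^2$ is comparable to $\delta$, and $\chi'(s_*)=1+O(\delta)$. The inequalities $r'\le r$ and $r(s)^2\ge r(s_*)^2\cosh(\sqrt2(s-s_*))$ then show that the length of $[s_*,-2]$ is comparable to $\log(1/\delta)$.

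Now consider $\psi_+=\psi+\psi'$ on $[s_*,-2]$. There $r\le|\psi_+|\le2r$, and
\[
\arg\psi_+=\chi+\arctan\frac{\chi'}{1+r'/r}.
\]
This argument equals $\chi(s_*)+\pi/4+O(\delta)$ at $s_*$ and $\theta+O(\delta)$ at $-2$. Since $\psi_+'=\psi_+-\mathcal N(\psi)$,
\[
(\arg\psi_+)'=\frac{r^2W}{|\psi_+|^2}+O(\delta r^2).
\]
Integrating, we find for small $\delta$ that
\begin{equation}\label{angle}
C^{-1}\delta\log(1/\delta)\le\theta-\frac\pi4-\chi(s_*)\le C\delta\log(1/\delta).
\end{equation}
So $b(s_*)>0$, while $a(s_*)$ is negative for $\theta=\pi/6$ and positive for $\theta=\pi/3$.

Let $\xi=(\theta,\tau)\in\mathcal R=[\pi/6,\pi/3]\times[-\tau_0,\tau_0]$ and $\psi_\xi(Z)=\psi(Z+s_*+\tau)$. If $\tau_0$ is small, depending on $\delta$, then $\Gamma_2$ has the sign of $\tau$ and (i) holds.

Suppose $\Gamma(\psi_\xi)=0$. Then $\tau=0$ and $\chi(s_*)=0$. Since $W>0$, the angle $\chi$ increases from $0$ to $\theta$. Hence $ab>0$, and the first two integrals are positive.

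For the other two, (\ref{ode}) and (\ref{energy}) give
\[
\Bigl(\frac{\psi'}{\bar\psi}\Bigr)'=\frac{\psi''\bar\psi-|\psi'|^2}{\bar\psi^2}=-\frac12\psi^2+O(\delta r^2).
\]
The quotient $\psi'/\bar\psi$ is imaginary at $s_*$ and tends to $-e^{2i\theta}$ at infinity. Also $\int_{s_*}^\infty r^2\le C$. Taking real parts and using (\ref{angle}),
\[
\int_{s_*}^\infty(a^2-b^2)=-2\cos2\theta+O(\delta)\ge C^{-1}\delta\log(1/\delta).
\]
Since $m\delta\to1/2$, the last integral in (ii) is at least $C^{-1}\log(1/\delta)-C$. This is positive for $m$ large. \hfill$\square$

\medskip
\noindent{\it Step 3: Solutions of (\ref{scaled}).} Fix $m$ as in Lemma 2. Let $Y$ and $Y_1$ be the spaces of $\zeta\in\mathcal H$ with $\Pi_0\zeta=0$ and finite norms
\[
\|\zeta\|_Y^2=\sum_{j\ge1}j^{3/2}\|\Pi_j\zeta\|^2,\qquad \|\zeta\|_{Y_1}^2=\sum_{j\ge1}j^{7/4}\|\Pi_j\zeta\|^2 .
\]
The embedding $Y_1\subset Y$ is compact. The projection onto a Landau level has a kernel with constant diagonal $B/2\pi$, so $\|\Pi_j\zeta\|_\infty\le C\|\Pi_j\zeta\|$. On each angular mode, $H$ is a harmonic oscillator minus a constant. Therefore
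\begin{equation}\label{embed}
\|\zeta\|_\infty+\|\varrho\zeta\|+\|\nabla\zeta\|\le C\|\zeta\|_Y .
\end{equation}

On the complement of $\ker H$, the operator in (\ref{scaled}) is inverted by convolution in $Z$ with
\[
\mathcal G_\eps(Z)=\sum_{j\ge1}\frac{e^{-\nu_j|Z|}}{2\nu_j}\Pi_j,\qquad \nu_j=(1+2Bj/\eps^2)^{1/2}.
\]
From $j\le C\eps^2\nu_j^2$ we get
\[
\|\mathcal G_\eps(Z)\|_{\mathcal H\to Y_1}\le C\eps^{7/4}|Z|^{-3/4}e^{-\nu_1|Z|/2},\qquad
\|\mathcal G_\eps'(Z)\|_{\mathcal H\to\mathcal H}\le e^{-\nu_1|Z|}.
\]
For small $\eps$ it follows that
\begin{equation}\label{green}
\int e^{3|Z|}\|\mathcal G_\eps\|_{\mathcal H\to Y_1}dZ\le C\eps^2,\qquad
\int e^{3|Z|}\|\mathcal G'_\eps\|_{\mathcal H\to\mathcal H}dZ\le C\eps .
\end{equation}

Let $\mathcal K$ be the set of triples $(\xi,h,\zeta)$ with $\xi\in\mathcal R$ and with $h:[0,\infty)\to\CC$ and $\zeta:[0,\infty)\to Y$ continuous, such that
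\[
\sup e^{2Z}|h|\le h_0,\qquad \sup e^Z\|\zeta\|_Y\le1 .
\]
We give $\mathcal K$ the topology of these weighted norms. For such a triple, let $\psi$ be the solution of (\ref{ode}) asymptotic to $c(\xi)e^{-Z}$. We fix $h_0$ so small that the inequalities in Lemma 2(i) remain true for $\psi$.

Extend $F_\eps(\iota\psi+\zeta)$ to $Z<0$ with first component odd and second component even, and call the extension $\tilde F$. By (\ref{embed}), $\|\tilde F(Z)\|\le Ce^{-3|Z|}$. Define $\mathcal T_\eps(\xi,h,\zeta)=(\xi^*,h^*,\zeta^*)$ by
\[
\xi^*=P\bigl(\xi-\Gamma(\psi)\bigr),\qquad
\zeta^*=\mathcal G_\eps*\tilde F,\qquad
\iota h^*=\Pi_0\bigl[F_\eps(\iota\psi+\zeta^*)-F_0(\iota\psi)\bigr],
\]
where $P$ is the nearest-point projection onto $\mathcal R$. By (\ref{green}), uniformly on $\mathcal K$ as $\eps\to0$,
\begin{equation}\label{small}
\|\zeta^*\|_{Y_1}\le C\eps^2e^{-3|Z|},\qquad \|\partial_Z\zeta^*\|\le C\eps e^{-3|Z|},\qquad |h^*|\le o(1)e^{-3Z}.
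\end{equation}
Thus $\mathcal T_\eps$ maps $\mathcal K$ into itself for all $\eps\le\eps_0$, if $\eps_0$ is small.

Let $0<\eps_1<\eps_0$. By (\ref{small}), interpolation and the Arzel\`a--Ascoli theorem, the functions $\zeta^*$ with $\eps\in[\eps_1,\eps_0]$ form a relatively compact set. The functions $\psi$ are bounded in $C^1$, so the same is true of the $h^*$. Dominated convergence, together with this compactness, shows that $\mathcal T$ is jointly continuous.

We use the following form of the Leray--Schauder continuation theorem \cite{LS,Browder}. If $\mathcal K$ is a closed bounded convex subset of a Banach space, and $\mathcal T:[\eps_1,\eps_0]\times\mathcal K\to\mathcal K$ is continuous with relatively compact range, then some connected set of fixed points meets both $\eps=\eps_1$ and $\eps=\eps_0$. Call this set $\mathcal C$.

At a fixed point, $\xi_j$ cannot be extremal, because by the signs in Lemma 2(i) the map would move it inward. Hence $\Gamma(\psi)=0$, that is, $a(0)=b'(0)=0$. Extending $a$ oddly and $b$ evenly, we obtain a weak solution $U=\iota\psi+\zeta^*$ of (\ref{scaled}) on $\RR^3$.

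By (\ref{embed}) and (\ref{small}), the corresponding $v$ is bounded, and $\nabla v$ and $(1+|\vec X|)v$ lie in $L^2$. Elliptic regularity gives $v\in C^1\cap H^2_{\rm loc}$. So $e^{i\omega t}v$ is a stationary solitary wave of the form (\ref{two}).

\medskip
\noindent{\it Step 4: The spin.} Put $\gamma_0=\int_{\RR^2}\varrho|\phi_m\phi_{m+1}|>0$. We insert $U$ into Lemma 1 and use (\ref{embed}) and (\ref{small}). Uniformly over the fixed points, as $\eps\to0$,
\begin{align*}
\kappa I_0\,\alpha^A&=-\eps^2\Bigl(\gamma_0\int_\RR(ba'-ab')\,dZ+o(1)\Bigr),&
\kappa I_0\,\beta^A&=-\eps\Bigl(\int_\RR(a^2-b^2)\,dZ+o(1)\Bigr),\\
\kappa I_0\,\alpha&=-\frac B2\gamma_0\int_\RR Zab\,dZ+o(1),&
\kappa I_0\,\beta&=\eps\Bigl(\int_\RR\bigl(ma^2-(m+1)b^2\bigr)dZ+o(1)\Bigr).
\end{align*}
Along any sequence of fixed points with $\eps\to0$ we have $h\to0$. A subsequence of the $\psi$ therefore converges, in the weighted norm, to some $\psi_\xi$ with $\Gamma(\psi_\xi)=0$. By Lemma 2(ii), after decreasing $\eps_0$, the four integrals lie between two positive constants at every fixed point with $\eps\le\eps_0$, and dominate the $o(1)$ terms.

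In particular $\alpha\beta\ne0$, which proves the assertion about $\vec S$. Moreover $|\alpha^A|$ is comparable to $\eps^2$ and $|\beta^A|$ is comparable to $\eps$.

Given $\vec s\ne0$, define on $\mathcal C$ the continuous vector
\[
\vec n=\omega^{-1}\bigl(s_x/\alpha^A,\ s_y/\alpha^A,\ s_z/\beta^A\bigr).
\]
There is $s_0>0$, independent of $\eps_1$, such that $|\vec n|<1$ at $\eps=\eps_0$ whenever $|\vec s|<s_0$. Choosing $\eps_1$ small makes $|\vec n|>1$ at $\eps=\eps_1$. Since $\mathcal C$ is connected, $|\vec n|=1$ at one of its points. For that point Lemma 1 gives $\vec S^A[u]=\vec s$. \hfill$\square$

\bigskip
\noindent Proof of {\bf Theorem 3}: Take $m=-1$ in (\ref{two}), so that $\beta=-\|f_1\|^2$. It is enough to find one localized solution of this form to
\begin{equation}\label{sys}
-\Delta v_j+\lambda_jv_j=|v|^{p-2}v_j\quad(j=1,2),\qquad\text{with }\lambda_1>\lambda_2>0\text{ and }\alpha\ne0 .
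\end{equation}
Indeed, put $\ell^2=B/(\lambda_1-\lambda_2)$ and $\omega^2=\mu-\ell^2\lambda_2$. This is positive when $B<B_0=\mu(\lambda_1-\lambda_2)/\lambda_2$. Then $e^{i\omega t}\ell^{2/(p-2)}v(\ell\vec X)$ solves (\ref{T}), and Lemma 1 applies.

Let $\mathcal S_1\subset H^1(\RR^3)$ consist of the functions $f(\varrho,z)e^{-i\varphi}$ with $f$ real and even in $z$. Let $\mathcal S_2\subset H^1(\RR^3)$ consist of the real axisymmetric functions that are odd in $z$. Put $q=p/(p-2)$. For axisymmetric $V\in L^q$, nonnegative and even in $z$, define
\[
E_j(V)=\sup\Bigl\{\int V|w|^2-\|\nabla w\|^2:\ w\in\mathcal S_j,\ \|w\|=1\Bigr\}\ge0 .
\]
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\int V|w|^2\le\|\nabla w\|^2+C\|V\|_q^\gamma\|w\|^2,\qquad \gamma=\frac{2q}{2q-3}<q .
\end{equation}
Each $E_j$ is continuous on $L^q$. When $E_j(V)>0$, the number $-E_j(V)$ is a simple isolated eigenvalue of $-\Delta-V$ in $\mathcal S_j$. We normalize its eigenfunction to have unit norm and an amplitude that is positive for $\varrho,z>0$.

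\medskip
\noindent{\it Step 1: A vortex ring.} We minimize
\[
\mathcal E(w)=\|\nabla w\|^2-\frac2p\|w\|_p^p
\]
over $w\in\mathcal S_1$ with $\|w\|=1$. Since $p<10/3$, the infimum $e_0$ is finite and negative. By Steiner symmetrization in $z$, it is unchanged if the parity condition is dropped. By scaling, the infimum at $\|w\|^2=s$ is $s^ke_0$, where $k=(6-p)/(10-3p)>1$.

A minimizing sequence is bounded in $H^1$ and stays away from zero in $L^p$. By Lions' vanishing lemma \cite{Lions}, it keeps a fixed amount of $L^2$ mass in some sequence of unit balls. By axial symmetry these balls remain at bounded distance from the axis. After translations in $z$, a subsequence thus has a weak limit of mass $s\in(0,1]$.

The Brezis--Lieb lemma \cite{BL} gives $e_0\ge(s^k+(1-s)^k)e_0$. Hence $s=1$ and the convergence is strong. Evenness in $z$ forces the translations to be bounded. So minimizing sequences are relatively compact in $H^1$.

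Let $w=fe^{-i\varphi}$ be any minimizer. Up to sign, $f>0$ off the axis, and
\[
-\Delta w+\lambda_1w=V_0w,\qquad V_0=f^{p-2}.
\]
Stationarity under dilation of $z$, and under dilation of all three coordinates, gives
\[
\|\partial_zw\|^2=\frac{p-2}{2p}\|w\|_p^p,\qquad \lambda_1=\frac{6-p}{2p}\|w\|_p^p>0 .
\]
Hence $E_1(V_0)=\lambda_1$. By elliptic regularity $w\in H^3$, and $w$ decays exponentially together with its first two derivatives.

We claim that $\lambda_2:=E_2(V_0)>0$. The function $zf$ lies in $\mathcal S_2$, and
\[
\int V_0(zf)^2-\|\nabla(zf)\|^2\ge\int V_0|zw|^2-\|\nabla(zw)\|^2=\lambda_1\|zw\|^2-1 .
\]
By Heisenberg's inequality,
\[
\lambda_1\|zw\|^2\ge\frac{\lambda_1}{4\|\partial_zw\|^2}=\frac{6-p}{4(p-2)}>1,
\]
because $p<14/5$. This proves the claim. Let $w_2^0$ be the corresponding eigenfunction.

\medskip
\noindent{\it Step 2: Monotonicity in the polar angle.} The ring also minimizes without the parity condition, and functions odd in $z$ are orthogonal to $f$. The second variation therefore gives
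\[
Q(\phi)=\int|\nabla\phi|^2+\bigl(\varrho^{-2}+\lambda_1-(p-1)V_0\bigr)\phi^2\ge0
\]
for all real axisymmetric $\phi\in H^1$ that are odd in $z$ and satisfy $\phi/\varrho\in L^2$.

Differentiating the equation $-\Delta f+\varrho^{-2}f+\lambda_1f=f^{p-1}$ in $\vartheta$ gives
\begin{equation}\label{polar}
\bigl(-\Delta+2\varrho^{-2}+\lambda_1-(p-1)V_0\bigr)f_\vartheta=2\varrho^{-2}\cot\vartheta\,f .
\end{equation}
Put $\psi_\pm=f_\vartheta\pm\cot\vartheta\,f$. Then $L_+w=\psi_+$ and $L_-w=-e^{-2i\varphi}\psi_-$ both lie in $H^1$. Hence $f_\vartheta\in H^1$ and $\psi_-/\varrho\in L^2$.

Let $\phi$ be the odd function equal to $\min(f_\vartheta,0)$ for $z>0$. There $\psi_-\le f_\vartheta$, so $|\phi|\le|\psi_-|$ and $\phi/\varrho\in L^2$. We test (\ref{polar}) with $\phi$, cut off near the axis, and then remove the cutoff. The result is
\[
Q(\phi)+\|\phi/\varrho\|^2\le0 .
\]
Thus $\phi=0$, which means that $f_\vartheta\ge0$ for $z>0$. Also $f_\vartheta\not\equiv0$, since $f$ vanishes on the axis.

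It follows that $\psi_+>0$ for $\varrho,z>0$. Since $L_+$ commutes with $\Delta$, we have $(-\Delta+\lambda_1-V_0)\psi_+=f\partial_\vartheta V_0$. Therefore
\begin{equation}\label{signs}
\int w_2^0\psi_+>0,\qquad (\lambda_1-\lambda_2)\int w_2^0\psi_+=\int w_2^0f\,\partial_\vartheta V_0>0 .
\end{equation}
In particular $\lambda_1>\lambda_2$.

\medskip
\noindent{\it Step 3: A small second component.} For $0\le\tau\le1$ we maximize
\[
\Phi_\tau(V)=E_1(V)+\tau E_2(V)-\frac1q\|V\|_q^q .
\]
By (\ref{GN}), the sets $\{\Phi_\tau\ge0\}$ are bounded in $L^q$, uniformly in $\tau$. Young's inequality gives
\[
\int V|w|^2-\frac1q\|V\|_q^q\le\frac2p\|w\|_p^p,
\]
with equality only for $V=|w|^{p-2}$. Hence $\sup\Phi_0=-e_0$.

If $V_n$ is a maximizing sequence for $\Phi_0$, near-optimal functions in $E_1(V_n)$ form a minimizing sequence for $\mathcal E$. By Step 1 and the equality case, a subsequence of $V_n$ converges in $L^q$ to a point of the compact set
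\[
\mathcal M=\{|w|^{p-2}:\ w\text{ is a minimizer}\}.
\]
So, given $d>0$, for small $\tau$ every maximizing sequence for $\Phi_\tau$ eventually lies within distance $d$ of $\mathcal M$. By Step 1 we may fix $d$ so that $E_1,E_2\ge C(4d)^\gamma$ within distance $2d$ of $\mathcal M$, with $C$ as in (\ref{GN}).

Take such a maximizing sequence. Passing to a subsequence, we may assume that it lies in a ball of radius $2d$ about a point of $\mathcal M$, and that $V_n\rightharpoonup V$. Let $w_n\rightharpoonup w$ in $H^1$ be near-optimal for $E_j(V_n)$. By local compactness,
\[
\int V_n|w_n|^2=\int V|w|^2+\int(V_n-V)|w_n-w|^2+o(1).
\]
Applying (\ref{GN}) to $w_n-w$, we obtain
\[
\limsup E_j(V_n)\le E_j(V)\|w\|^2+C(4d)^\gamma(1-\|w\|^2)\le E_j(V).
\]
Thus $\Phi_\tau$ has a maximizer $V_\tau$.

Let $w_1,w_2$ be its eigenfunctions. Then $V_\tau$ also maximizes $\int V(|w_1|^2+\tau w_2^2)-\frac1q\|V\|_q^q$, so
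\[
V_\tau=(|w_1|^2+\tau w_2^2)^{(p-2)/2}.
\]
Hence $v=(w_1,\sqrt\tau\,w_2)$ solves the system in (\ref{sys}) with $\lambda_j=E_j(V_\tau)$. It is of class $C^2$ by elliptic regularity.

Along a sequence $\tau\to0$ we have $V_\tau\to V_0\in\mathcal M$ in $L^q$. The simple eigenvalues then converge, and the eigenfunctions converge in $H^1$ to the $w$ and $w_2^0$ of Step 1.

It remains to control $|\vec X|w_j$. For $\eta=\min\{(|\vec X|-R)_+,M\}$ the eigenvalue equation gives
\[
\|\nabla(\eta w_j)\|^2+\lambda_j\|\eta w_j\|^2\le\int V_\tau|\eta w_j|^2+1 .
\]
Choose $R$ so that $C\|V_\tau\|_{L^q(|\vec X|>R)}^\gamma\le\lambda_j/2$ along the sequence. Apply (\ref{GN}) and let $M\to\infty$. This bounds $\|\,|\vec X|w_j\|$ uniformly.

So $v$ is localized in the required sense, and $|\vec X|w_2$ converges weakly in $L^2$ while $\nabla w_1$ converges strongly. Therefore
\[
\frac\alpha{\sqrt\tau}=\int w_2L_+w_1\longrightarrow\int w_2^0\psi_+ .
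\]
By (\ref{signs}), for small $\tau$ in the sequence we have $\alpha>0$ and $\lambda_1>\lambda_2>0$. This establishes (\ref{sys}). \hfill$\square$

\end{document}
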